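# Non-equalized $\mathbb C^*$-actions of bandwidth at most four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the smooth complex projective varieties of Picard number one that carry a $\mathbb C^*$-action of bandwidth at most four with isolated sink and source. No equalization is assumed. Besides Hermitian symmetric spaces, the list contains the adjoint varieties, two horospherical varieties, several families of linear sections, and a moduli space of Kronecker modules. We also show that, in every even bandwidth from four on, equalization at the sink and the source does not imply homogeneity.

## 1. Introduction

### 1.1. Background

Torus actions of small bandwidth with isolated extremal fixed points were studied by Buczyński, Wiśniewski and Weber [BWW] and by Romano and Wiśniewski [RW], with applications to contact manifolds in view. Occhetta, Romano, Solá Conde and Wiśniewski [ORSW1] settled the equalized case of bandwidth three. For Picard number one they obtained four varieties: $\mathrm C_3(3)$, $\mathrm A_5(3)$, $\mathrm D_6(6)$ and $\mathrm E_7(7)$. In [ORSW2] they used this to recognize adjoint varieties among contact manifolds.

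These four varieties are Hermitian symmetric spaces of tube type. Liu [Li] characterized all the irreducible spaces of this type, in any bandwidth, by requiring that a *general* pair of points be the source and the sink of an action equalized at both.

Here we consider a single action, impose no condition on its isotropy, and allow bandwidth four. Non-homogeneous varieties then appear.

### 1.2. Contents of the paper

The main result is the following (see Theorem 6.3). The varieties $M_j(G)$ are subvarieties of Grassmannians, defined in Section 6.2. Those with $j=1$ are smooth and horospherical, and those with $j=2$ have one singular point.

**Theorem.** *Let $(X,L)$ be a smooth polarized pair with $\rho_X=1$, admitting a $\mathbb C^*$-action of bandwidth at most four with isolated sink and source. Then $X$ is one of the following:*

1. *a projective space or a quadric;*
2. *$\mathrm C_3(3)$, $\mathrm A_5(3)$, $\mathrm D_6(6)$, $\mathrm E_7(7)$, $\mathrm C_4(4)$, $\mathrm A_7(4)$ or $\mathrm D_8(8)$;*
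3. *the six-dimensional Kronecker moduli space $N(3;2,3)$;*
4. *a smooth linear section of codimension $\kappa$ of a variety $M$ in Table 1.*

*All these cases occur, with every listed value of $\kappa$.*

| $M$ | $\kappa$ |
|---|---|
| $\mathrm{Gr}(2,m)$ with $m\ge6$ even, $\mathrm E_6(1)$ | $0,1,2$ |
| $\mathrm{Gr}(2,m)$ with $m\ge5$ odd, $\mathrm A_5(3)$, $\mathrm D_5(5)$, $\mathrm D_6(6)$ | $0,1$ |
| adjoint varieties of type other than $\mathrm A$ and $\mathrm C$ | $0,1$ |
| $M_1(\mathrm G_2)$, $M_1(\mathrm{Spin}_7)$ | $0,1$ |
| $M_2(\mathrm G_2)$, $M_2(\mathrm{Spin}_7)$ | $1$ |

*Table 1.*

Section 2 shows that bandwidth at most three gives only projective spaces, quadrics and the four varieties of [ORSW1]. It also reduces the equalized case of bandwidth four to Liu's theorem. In the remaining case $X$ is determined by its first inner fixed component $Y$ and a vector bundle on it.

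The orbits with isotropy of order two starting in $Y$ fill a variety of bandwidth one. In Section 3 we compute the Chern character of its orbit space from both ends of the action. This leaves five cases, treated in Section 4, and the case in which the orbit space is $Y$ itself. For the latter, in Section 5, the induced Cremona transformation yields a bandwidth three action on $Y$, with one exception, and [ORSW1] applies. Section 6 reconstructs $X$.

We do not classify actions of larger bandwidth, but in Section 7 we prove:

**Theorem.** *For every even $\delta\ge4$ there is a non-homogeneous Fano manifold of Picard number one with an action of bandwidth $\delta$, with respect to the ample generator, whose sink and source are isolated and at which it is equalized.*

Several ideas are adapted from earlier work. Recovering a variety from polynomials on a tangent space follows Fu and Hwang [FH]. The operators of Section 5 are modelled on Freudenthal's, and the link between adjoint varieties and bandwidth three appears in [LM, ORSW2]. Torus actions on hyperplane sections of homogeneous spaces were studied in [BM, BP].

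### 1.3. Notation, conventions

We work over $\mathbb C$ and set $H=\mathbb C^*$. Actions are nontrivial. Homogeneous varieties are denoted by marked Dynkin diagrams, as in [ORSW1], and $\mathrm{Gr}(k,m)=\mathrm A_{m-1}(k)$. Projectivizations of vector bundles parametrize quotients, while $\mathbb P(V)$ is the space of lines in a vector space $V$. Cohomology has rational coefficients, and pullbacks are usually omitted.

The *weights* at a fixed point are those of its tangent space, and they are positive at the source. An action is *equalized* at a fixed point if all the weights there are $0$ or $\pm1$. An orbit *starts* at its limit for $t\to0$ and *ends* at its limit for $t\to\infty$. A function has *degree* $d$ if $f(t\cdot w)=t^df(w)$. A prime marks the object attached to the inverse action.

## 2. Preliminaries

We will use two classification results.

**Theorem 2.1** ([RW], [ORSW1, Theorems 8.1, 8.10]). *A smooth polarized pair of dimension $p\ge3$ with an equalized action of bandwidth three and isolated sink and source is a scroll $S(1^{p-1},3)$ or $S(1^{p-2},2,2)$, or $(\mathbb P^1\times\mathbb Q^{p-1},\mathcal O(1,1))$, or one of $\mathrm C_3(3)$, $\mathrm A_5(3)$, $\mathrm D_6(6)$, $\mathrm E_7(7)$ with its ample generator.*

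**Theorem 2.2** ([Li]). *Let $X$ be smooth and projective with $\rho_X=1$. Suppose that a general pair of points is the source and the sink of an action equalized at both. Then $X$ is a quadric, $\mathrm C_m(m)$, $\mathrm A_{2m-1}(m)$, $\mathrm D_{2m}(2m)$ or $\mathrm E_7(7)$.*

### 2.1. Levels and weights

Let $X$ be smooth and projective of dimension $n$, with $\rho_X=1$ and an action with isolated source $x$ and sink $y$. Then $X$ is Fano [ORSW1, Lemma 2.3]. We may take $L$ to be the ample generator, and we write $-K_X=iL$.

The *level* $\mu(F)$ of a fixed component $F$ is the weight of $L$ on it, normalized so that $\mu(x)=0$ and $\mu(y)=\delta$ is the bandwidth. A homogeneous section of $mL$ that does not vanish on $F$ has degree $m\mu(F)$. Let $\sigma(F)$ be the sum of the weights at $F$. If an orbit with closure $C$ and isotropy of order $d$ goes from $F_1$ to $F_2$, then by [ORSW1, Lemma 2.13]
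$$\mu(F_2)-\mu(F_1)=d\,(L\cdot C),\qquad \sigma(x)-\sigma(F)=i\,\mu(F).\tag{2.1}$$

The Białynicki-Birula *cell* of $F$ is the union of the orbits starting in $F$. Its codimension is the number of negative weights at $F$. The cell $U$ of $x$ is equivariantly isomorphic to $T_xX$. Set $D=X\setminus U$.

*Until the end of Section 5 we assume that $\delta\le4$ and that $X$ is neither a projective space nor a quadric.* By the Kobayashi–Ochiai theorem, $i<n$.

**Lemma 2.3.** *There is a unique fixed component $Y\ne\{x\}$ of minimal level. It is the only component with exactly one negative weight, and this weight is $-\mu(Y)$. Its cell $D^\circ$ is dense in $D$, and $L=\mathcal O(D)$. The set $X^\circ=U\cup D^\circ$ is open, with complement of codimension at least two.*

*Proof.* Let $Y\neq\{x\}$ have minimal level and $\nu$ negative weights. The orbits ending at a given point of $Y$ lie in $U$ and form a copy of $\mathbb C^\nu\setminus\{0\}$ with negative weights. If $\nu\ge2$, the coordinates of $U$ extend to $\mathbb C^\nu$. Having positive degree, they vanish there, which is absurd. So $\nu=1$, and only one component has this property [ORSW1, Lemma 2.8].

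Since $U\simeq\mathbb C^n$, the set $D$ has pure codimension one and its components generate $\operatorname{Pic}X$. The union of the cells above a given level is closed. Finally, the section defining $D$ has degree zero, so a homogeneous local equation of $D$ at a point of $Y$ has degree $-\mu(Y)$. ∎

Let $\Omega\subset X^\circ$ be a small invariant affine neighbourhood of a point of $Y$, and let $\tau$ be a homogeneous equation of $D$ in $\Omega$. Nonzero homogeneous functions on $D\cap\Omega$ have nonnegative degree. Therefore:

$(*)$ *A homogeneous regular function on $\Omega\setminus D$ of degree $\le0$ extends to $\Omega$. If its degree is negative, it vanishes on $D$.*

By Mori and Sumihiro [MS], only projective spaces carry a nonzero vector field vanishing on an irreducible ample divisor. Applying $(*)$ to the coordinate vector fields of $U$, we obtain:

$(**)$ *No weight at $x$ exceeds all the weights at $Y$.*

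**Proposition 2.4.** *Either $\delta=3$ and the action is equalized, or $\delta=4$, all weights lie in $[-2,2]$, $\mu(Y)=1$ and $\mu(Y')=3$.*

*Proof.* Since $i\delta=\sigma(x)-\sigma(y)\ge2n$, we have $\delta\ge3$.

Suppose that an orbit has isotropy of order $d\ge\delta-1$. By (2.1), up to inverting the action, it joins $x$ to a component $F$ of level $d$. Then $F$ is $y$ or $Y'$, so it has at most one positive weight, equal to $1$.

The weights at $x$ and at $F$ can be matched modulo $d$, with a negative multiple of $d$ among those at $F$. All the differences are nonnegative multiples of $d$. At most one is zero, and one is at least $2d$. Hence $id=\sigma(x)-\sigma(F)\ge nd$, a contradiction.

It remains to exclude $\delta=4$ and $\mu(Y)=2$. In that case $x$ has the weight $2$, hence so does $Y$, by $(**)$. Then $y$ has the weight $-2$, hence so does $Y'$. As level one is empty, $Y'$ has level two and equals $Y$. All the weights at $Y$ are now even. So are those at $x$ and $y$, which gives $i\ge n$. ∎

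### 2.2. The first inner component

From now on $\delta=4$. Write $U=V\oplus V_2$, with coordinates $u$ of degree one and $z$ of degree two, and put $\alpha=\dim V$, $\beta=\dim V_2$. Write the weights at $Y$ as
$$(-1,\ 0^p,\ 1^a,\ 2^{r+1}),\qquad r\ge-1,$$
and let $N_j\subset T_X|_Y$ be the subbundle of weight $j$.

By Luna's slice theorem we may choose on $\Omega$ étale coordinates $\tau,\eta,\zeta,\xi$ of degrees $-1,0,1,2$ such that $\eta,\tau\zeta,\tau^2\xi$ are étale coordinates on the quotient. The orbits ending in $Y$ form a smooth variety $\widehat Y\subset U$, given locally by $\zeta=\xi=0$. We have $\widehat Y/H=Y$, and the functions of degree $j$ on $\widehat Y$ are the sections of $jL|_Y$.

The degree two sections of the conormal bundle of $\widehat Y$ form a vector bundle $\mathcal N$ on $Y$, with local basis $d\xi,\ \tau^{-1}d\zeta$. Let $\mathcal K\subset\mathcal N$ be spanned by the $d\xi$, that is, by the differentials of all degree two functions on $\Omega$. Then
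$$\mathcal K\simeq N_2^\vee,\qquad A:=\mathcal N/\mathcal K\simeq N_1^\vee\otimes L,\qquad \mathcal N\subset (V^\vee\otimes L)\oplus(V_2^\vee\otimes\mathcal O_Y).$$

Let $\operatorname{ord}_{\mathcal K}$ be the order of vanishing along $\widehat Y$ in which $\zeta$ counts once and $\xi$ twice. It depends only on $\widehat Y$ and $\mathcal K$. A polynomial $f$ of degree $d$ on $U$ is $\tau^{-d}$ times a function of $\eta,\tau\zeta,\tau^2\xi$. Hence
$$\operatorname{ord}_Df=\operatorname{ord}_{\mathcal K}f-d.\tag{2.2}$$
This formula computes the section ring of $L$, and gives the following.

**Lemma 2.5.** *The triple $(U,\widehat Y,\mathcal K)$ determines $X$ and the action. The degree two sections of $L$ are the degree two polynomials vanishing on $\widehat Y$.*

The construction involves only $X^\circ$. So the lemma also holds for normal polarized varieties containing an open set of this form whose complement has codimension at least two.

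**Lemma 2.6.**

1. *$V^\vee\to H^0(Y,L)$ is an isomorphism, and these sections generate $L|_Y$.*
2. *$V_2\to H^0(Y,\mathcal K^\vee)$ is injective, and $\mathcal K^\vee\otimes L$ is globally generated.*
3. *$\mathcal K$ annihilates every vector field on $X^\circ$ that lowers degrees by one.*

*Proof.* (1) Points of $\widehat Y$ have trivial isotropy, so $u\ne0$ on them. The map is the degree one part of $H^0(X^\circ,L)\to H^0(D^\circ,L)$. It is injective by (2.2). For surjectivity we need $H^1(X^\circ,\mathcal O)$ to vanish in degree one, and we argue as in [Te].

Since $H^1(X,\mathcal O)=0$, this group embeds in $H^2_{X\setminus X^\circ}(\mathcal O)$, to which only cells of codimension two contribute. The contribution of such a cell, with normal bundle $N$, is filtered by sections of the bundles $\det N\otimes\operatorname{Sym}^jN$. These have degree at least two.

(2) Let $\partial\in V_2$ be a constant vector field. By $(*)$, the functions $\partial\tau,\partial\eta,\partial\zeta$ vanish on $D$, and $\partial\xi$ is regular and invariant. If $\partial$ pairs to zero with $\mathcal K$, then $\partial\xi$ vanishes on $Y$, hence on $D$. Then $\partial=0$ by [MS]. The second claim holds because $\mathcal K^\vee\otimes L$ is a quotient of $\mathcal O^{\oplus\alpha}\oplus L^{\oplus\beta}$.

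(3) Such a field sends $\xi$ to regular functions of degree one on $\Omega$, and these vanish on $\widehat Y$. ∎

**Proposition 2.7.** *If $r=-1$, then $X$ is $\mathrm C_4(4)$, $\mathrm A_7(4)$ or $\mathrm D_8(8)$.*

*Proof.* An orbit with isotropy of order two ending in $Y'$ starts in $Y$, so $r'=-1$ too. By $(**)$, $\beta=\beta'=0$, and so $n=2i$.

By $(*)$, the constant vector fields of $U$ extend to $X^\circ$, hence to $X$. They span $T_xX$, and they vanish at $y$ for reasons of degree. The same holds with $x$ and $y$ exchanged. So $(x,y)$ has an open orbit in $X\times X$ under $\operatorname{Aut}X$, and Theorem 2.2 applies. The condition $n=2i$ leaves the three stated varieties. ∎

## 3. A subvariety of bandwidth one

In this section we assume $r\ge0$ and derive numerical restrictions.

Let $Z$ be the component of the fixed locus of $-1\in H$ that contains $Y$. Its $H$-fixed points have odd level, so they form $Y\sqcup Y'$. As in [ORSW1, Section 4], the orbit space $R=(Z\setminus(Y\cup Y'))/H$ has two projective bundle structures
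$$Y\xleftarrow{\ \pi\ }R\xrightarrow{\ \pi'\ }Y',$$
with fibres $\mathbb P^r$ and $\mathbb P^{r'}$. Put $h=\pi^*L$, $k=\pi'^*L$, $E=\mathcal K\otimes L$ and $e=c_1(E)$.

On $R$, the sections of $L$ of degrees one and three give $\mathcal O(h)$ and $\mathcal O(k)$. So the functions of degree two give $\mathcal O(k-h)$, and $R=\mathbb P(E)$ with tautological class $k$. In particular $E$ is nef.

Computing $\dim Z$ at both ends, and using $i=\sigma(x)-\sigma(Y)$ and $2i=\sigma(Y)-\sigma(Y')$, we find
$$\begin{gathered}a=a',\qquad p+r=p'+r',\qquad i=p+\beta+1-r,\\ a-\beta=p'-3r,\qquad \alpha=2p+2-r-r'.\end{gathered}\tag{3.1}$$
In particular $\beta'-\beta=2(r'-r)$.

**Lemma 3.1.** *In the Grothendieck group of $R$ we have $A+\mathcal O(k-h)=A'+\mathcal O(h-k)$. Let $m$ be the first Chern class of this element. Then*
$$-K_R=m+r'h+rk,\tag{3.2}$$
$$(p'+2)h^2-(p+2)k^2=2m(h-k)+e(3h-k)-e'(3k-h).\tag{3.3}$$

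*Proof.* The degree two sections of $N^\vee_{Z/X}\otimes L$ form a bundle on $R$. The conormal sequence of $Z\subset D\subset X$ makes it an extension of $A$ by $\mathcal O(k-h)$. The same argument at the other end gives the first claim. In particular
$$\operatorname{ch}_2A=\operatorname{ch}_2A',\qquad \operatorname{ch}_3A-\operatorname{ch}_3A'=\tfrac13(h-k)^3.$$

The normal sequence of $\widehat Y$ and the relative Euler sequence of $\pi$ give
$$\operatorname{ch}T_R+2=\alpha\exp(h)+(\beta-\operatorname{ch}A^\vee)\exp(2h)-\operatorname{ch}E^\vee\,\bigl(\exp(3h)-\exp(k)\bigr).\tag{3.4}$$
Since $c_1(A)=m+h-k$, the part of degree one is (3.2). The part of degree two is
$$\left(\tfrac\alpha2+2\beta-2a\right)h^2+2c_1(A)h-\operatorname{ch}_2A-\tfrac{r+1}2(9h^2-k^2)+e(3h-k).$$
Equating it with its primed version and using (3.1) gives (3.3). ∎

Let $P$ be a fibre of $\pi'$. Since $L|_Y$ is globally generated and $h|_P=\mathcal O(1)$, the map $\pi$ embeds $P$ in $Y$. On $P$ we have $m=h$ and $\operatorname{ch}_2A=0$. Let $E_0$ be the kernel of $E|_P\to\mathcal O_P(k)=\mathcal O_P$. Then $T_\pi|_P=E_0^\vee$, and there is an exact sequence
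$$0\to E_0^\vee\to\mathcal O_P^{\oplus p'}\to N_{P/Y}\to0.\tag{3.5}$$
Write $c_1(E_0)=\varepsilon h$ if $r'\ge1$, and $\operatorname{ch}_2E_0=bh^2$ if $r'\ge2$. As $E$ is nef and $E_0^\vee(2)$ is globally generated by Lemma 2.6, we have $0\le\varepsilon\le2r$.

**Proposition 3.2.** *We have $r=r'$, $p=p'$ and $\beta=\beta'$. If $r\ge1$, then $\varepsilon=\varepsilon'$ and one of the following holds:*

- (a) $r=1$, $\varepsilon=0$;
- (b) $r=1$, $\varepsilon=1$, $p=3$;
- (c) $r=2$, $\varepsilon=1$, $p=3$;
- (d) $r=2$, $\varepsilon=2$, $p=6$, $b=1$;
- (e) $r=3$, $\varepsilon=2$, $p=6$, $b=0$.

*Proof.* We may assume $r\le r'$ and $r'\ge1$.

*Step 1: $r\ge1$.* Suppose $r=0$, so that $R=Y$ and $e=k$. If $r'\ge2$, restricting (3.3) to $P$ gives $p'=0$. Then $\alpha'=2-r'\le0$, which is impossible.

So $r'=1$ and $h^0(Y',k)=\alpha'=2p'+1$. Moreover $p'\ge1$, since otherwise $(Y,L)=(\mathbb P^1,\mathcal O(1))$ while $\alpha=3$.

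Write $m=h+m_0$ with $m_0\in H^2(Y')$. Using $h^2=e'h-c_2(E')$, the coefficient of $h$ in (3.3) gives $2m_0=(p'-1)e'-k$. By (3.2),
$$-2K_{Y'}=p'e'+(e'-k).$$
The bundle $E'$ is ample of rank two. The class $e'-k$ is nef, because $2h-k$ is nef by Lemma 2.6. So $Y'$ is Fano, and its rational curves have anticanonical degree at least $\dim Y'$. By [DH], such a manifold is a projective space or a quadric.

On a quadric of dimension at least two we would have $k=\mathcal O(2)$, which has too many sections. On $\mathbb P^{p'}$ the degree of $k$ is a multiple of $p'+1$, and $h^0(k)=2p'+1$ forces $p'=1$. Thus $\alpha'=3$ and $i=\beta'+1$.

Since $\beta'=\beta+2$, the component of the fixed locus of $-1$ through $y$ has positive dimension and misses $x$. Its source $F$ has level two, so $\sigma(F)=\sigma(y)+2i=-1$. The nonzero weights at $F$ are three weights $\pm1$ and at least one weight $2$. Hence exactly one of them is positive. This contradicts Lemma 2.3 for the inverse action.

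*Step 2: $r=r'$.* Let $T=\pi^{-1}(\pi(P))$, a $\mathbb P^r$-bundle over $P$. The group $H_2(T)$ is spanned by lines in fibres of $\pi$ and $\pi'$. So on $T$ we have
$$m=h+k,\qquad e=\varepsilon h,\qquad e'=\varepsilon'k,\qquad \operatorname{ch}_2A=0,\tag{3.6}$$
and (3.3) becomes
$$(p'-3\varepsilon)h^2+(\varepsilon-\varepsilon')hk-(p-3\varepsilon')k^2=0.$$
If $r\ge2$, the three monomials are independent. Then $p=p'=3\varepsilon=3\varepsilon'$.

If $r=1$, then $k^2=\varepsilon hk$ on $T$. Suppose $r'\ge2$. We get $p'=3\varepsilon>0$ and
$$(3\varepsilon-1)(\varepsilon'-\varepsilon)=\varepsilon(r'-1).$$
So $3\varepsilon-1$ divides $r'-1$, and $r'\ge p'$. But (3.5) makes $\mathcal O(-\varepsilon)$ a subbundle of $\mathcal O^{\oplus p'}$ on $\mathbb P^{r'}$, which requires $p'>r'$.

Thus $r'=1$ and $(p-1)\varepsilon+\varepsilon'=3\varepsilon\varepsilon'$. Together with the symmetric equation, this gives $\varepsilon=\varepsilon'$ and $\varepsilon(p-3\varepsilon)=0$. (For $p=2$ the only solution is $\varepsilon=\varepsilon'=0$.)

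*Step 3: the case $p=3\varepsilon$.* Here $1\le\varepsilon\le2r$. Put $\lambda=\operatorname{ch}_2E$. On any variety mapping to $R$ on which (3.6) holds, the degree three part of (3.4) is
$$\tfrac16(\alpha+8\beta-8a+24)h^3+\operatorname{ch}_3A-\tfrac{r+1}6(27h^3-k^3)+\tfrac\varepsilon2h(9h^2-k^2)-\lambda(3h-k).$$
Equating it with its primed version gives
$$\left(\tfrac{3\varepsilon}2-r\right)(h^3-k^3)+\left(\tfrac\varepsilon2-1\right)(h^2k-hk^2)=\lambda(3h-k)-\lambda'(3k-h).\tag{3.7}$$
If $r\ge2$, then on $T$ we have $\lambda=bh^2$ and $\lambda'=b'k^2+b''hk$ for some $b''$, because $\lambda'|_P=0$.

Let $r\ge3$. The four cubic monomials are independent on $T$, and (3.7) gives
$$b=b'=\tfrac\varepsilon2-\tfrac r3,\qquad b''=0,\qquad b=1-\tfrac\varepsilon2.$$
Hence $p=3\varepsilon=r+3$ and $\alpha=8$. Since $\alpha\ge p+1$ by Lemma 2.6, we are in case (e).

Let $r=2$, and put $s=c_2(E_0)=\varepsilon^2/2-b\in\mathbb Z$. On $T$ we have $h^3=0$ and $k^3=\varepsilon hk^2-sh^2k$. Eliminating $b''$ from the two coefficients of (3.7) gives
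$$\left(3b'+2-\tfrac{3\varepsilon}2\right)(\varepsilon-3s)+\varepsilon-2+3b-b'=0.$$
For $\varepsilon=1,2,3,4$ the left side is, respectively,
$$\begin{gathered}9ss'-9s-2s'+2,\qquad 9ss'-18s-5s'+14,\\ 9ss'-36s-8s'+43,\qquad 9ss'-63s-11s'+98.\end{gathered}$$
The equation also holds with $s$ and $s'$ exchanged, so $s=s'$. The only integer solutions have $s=1$ and $\varepsilon\le2$. These are cases (c) and (d).

Finally let $r=1$. We must exclude $\varepsilon=2$. Map the threefold $T\times_{Y'}R=\mathbb P(E'|_T)$ to $R$ by the second projection. Its curve classes again map to combinations of fibres of $\pi$ and $\pi'$, and $\operatorname{ch}_2A=\operatorname{ch}_2A'$ is pulled back from $T$. So (3.6) holds on it.

On $T$ we have $k^2=2$, $c_1(E')=2k$ and $c_2(E')=h(2k-h)=2$. On the threefold, therefore,
$$(h^3,\ h^2k,\ hk^2,\ k^3)=(6,4,2,0).$$
Moreover $\lambda=\frac12(k^2+(2h-k)^2)$, and similarly for $\lambda'$. Now (3.7) reads $12=16$, a contradiction. ∎

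## 4. Inner components with two projective bundle structures

We now identify $Y$ and $\mathcal K$ when $r\ge1$. In Table 2, $\mathcal Q$ is the universal quotient bundle and $\mathcal S$ is a globally generated spinor bundle of rank four, with $c_1(\mathcal S)=2$. The last two columns are used in Section 6.

| case | $Y$ | $\mathcal K^\vee$ | $h^0(\mathcal K^\vee)$ | $M$ | cocharacter |
|---|---|---|---|---|---|
| (a) | $\mathbb P^1\times\mathbb P^{p-1}$ | $\mathcal O(1,0)^{\oplus2}$ | 4 | $\mathrm{Gr}(2,p+4)$ | $(0,0,1^p,2,2)$ |
| (b) | $\mathbb P^2\times\mathbb P^1$ | $T_{\mathbb P^2}(-1)$ | 3 | $\mathrm A_5(3)$ | $(0,0,0,1,1,2)$ |
| (c) | $\mathbb P^3$ | $\Omega_{\mathbb P^3}(2)$ | 6 | $\mathrm D_5(5)$ | $(1,1,1,1,0)$ |
| (d) | $\mathrm{Gr}(2,5)$ | $\mathcal Q$ | 5 | $\mathrm D_6(6)$ | $\frac12(3,1,1,1,1,1)$ |
| (e) | $\mathbb Q^6$ | $\mathcal S$ | 8 | $\mathrm E_6(1)$ | $\omega_1^\vee+\omega_6^\vee$ |

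*Table 2.*

**Proposition 4.1.** *In cases (a)–(e), $Y$ and $\mathcal K$ are as in Table 2, and $L|_Y$ is the minimal ample class.*

*Proof.* (a) For $p=1$ this is clear, so let $p\ge2$. We have $T=\mathbb P^1\times\mathbb P^1$, and its rulings are fibres of $\pi$ and $\pi'$. So exactly one of the lines $\pi(P)$ passes through each point of $Y$. By (3.5) these lines have trivial normal bundle. Hence they are the fibres of a $\mathbb P^1$-bundle $Y=\mathbb P(\mathcal E)\to S$, where $S$ is a smooth component of the Hilbert scheme and $L$ is the tautological class.

As $E$ is trivial on the fibres, it descends to a bundle $\mathcal E'$ on $S$. Then $Y'=\mathbb P(\mathcal E')$ and $R=Y\times_SY'$. Both $\mathcal E$ and $\mathcal E'$ are ample.

Write $m=h+k+m_0$ with $m_0\in H^2(S)$. The coefficients of $h$ and $k$ in (3.3) give
$$pe'=2m_0+3e+e',\qquad pe=2m_0+e+3e'.$$
So $e=e'$, and (3.2) yields $-K_S=\frac p2e$. Thus $S$ is Fano, and its rational curves have anticanonical degree at least $p=\dim S+1$. By [CMS] this forces $S=\mathbb P^{p-1}$. Then $e=\mathcal O(2)$, and $\mathcal E\simeq\mathcal E'\simeq\mathcal O(1)^{\oplus2}$.

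In the other cases, (3.5) shows that $Y$ is covered by lines of anticanonical degree $r+1+\varepsilon$. It also gives $\operatorname{ch}_2T_Y|_P=(\frac{r+1}2-b)h^2$ for $r\ge2$. We use two facts from adjunction theory [BS, Chapter 7], valid for $p\ge3$.

- If $K_Y+(p-1)L$ is not nef, then $(Y,L)$ is a projective space, a quadric, or a scroll over a curve.
- If it is nef but not big, then $(Y,L)$ is del Pezzo, a quadric fibration over a curve, or a scroll over a surface.

In case (c) we get $Y=\mathbb P^3$. In case (e), $\operatorname{ch}_2T_Y|_P=2h^2$, whereas a scroll would give $3h^2$. So $Y=\mathbb Q^6$.

In case (d), $\operatorname{ch}_2T_Y|_P=\frac12h^2$, whereas fibres $\mathbb P^5$, $\mathbb Q^5$, $\mathbb P^4$ would give the coefficients $3,\frac32,\frac52$. So $Y$ is del Pezzo with $h^0(L)=10$, that is, $\mathrm{Gr}(2,5)$ [Fu]. Its two families of planes have coefficients $\frac12$ and $\frac32$. The first is parametrized by $\mathrm{Gr}(3,5)$.

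In cases (c), (d), (e) the same description holds for $Y'$. The family $R$ maps $Y'$ to $\mathbb P^{3\vee}$, to $\mathrm{Gr}(3,5)$, or to a family $\mathbb Q^6$ of maximal linear spaces. The Plücker class of these families is $\varepsilon$ times the ample generator, and it pulls back to $e'=\varepsilon k$. So the map has degree one and is an isomorphism. This determines $E=\pi_*\mathcal O(k)$, hence $\mathcal K$.

(b) Since $h^0(L)=6$, $Y$ is not a quadric. It is a scroll over a curve $S$ of genus $g$, with the lines $\pi(P)$ in its fibres. The same holds for $Y'$. Since $\varepsilon'=1$, the family $R$ identifies $Y'$ with the bundle of dual planes. So $E=\Omega_{Y/S}(2)\otimes\Lambda^{-1}$ for a line bundle $\Lambda$ on $S$.

Let $l=\deg\Lambda$, let $d=L^3$, and let $f$ be the class of a fibre. Then $e=h+(d-2l)f$ and $e'=k+lf$. Equation (3.3) gives $d=3l$ and $m=h+k-2lf$. By (3.2), $-K_Y=3h-lf$, so $l=2g-2+d$. Hence $l=1-g$. As $d>0$, we conclude that $g=0$, $l=1$ and $Y=\mathbb P^2\times\mathbb P^1$. ∎

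## 5. Cubic Cremona transformations and bandwidth three

In this section $r=0$. Then $R=Y=Y'$ carries two polarizations $h$ and $k$, each with $2p+2$ sections, and $\mathcal K=\mathcal O(k-h)$. In particular $p\ge1$.

If $\beta=0$, then $Y\subset\mathbb P(V)=\mathbb P^{2p+1}$ is smooth, nondegenerate and linearly normal. The fibre of $\mathcal K$ at $v\in\widehat Y$ is spanned by a nonzero linear form $B(\cdot,v)$, where $B\in V^\vee\otimes H^0(2h-k)$.

If $\beta>0$, then Lemma 2.6(2) at both ends gives $h=k$ and $\beta=1$. So $\mathcal K$ is generated by $dz+B(du,u)$, with $B$ bilinear. This form annihilates the vector field of the action, so $2z+B(u,u)=0$ on $\widehat Y$. After replacing $z$ by $z+\frac12B(u,u)$, we may assume that $\widehat Y\subset V$ and that $B$ is skew.

The degree three sections of $L$, restricted to $V$, define a cubic map $\Psi:V\to V'$. For $\beta=0$ it is the Cremona transformation induced by the action.

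Locally $\Psi$ is $\tau^{-1}$ times a regular map of degree two. So it vanishes on $\widehat Y$, and its differential there lies in $\mathcal K\otimes V'$. Restriction to $Z$ shows that $d\Psi_v=B(\cdot,v)\,v'$, where $v'\in V'$ represents the image of $[v]$ under $|k|$. Therefore
$$\Psi(v_1+v_2)=B(v_2,v_1)\,v_1'+B(v_1,v_2)\,v_2'\qquad(v_1,v_2\in\widehat Y).\tag{5.1}$$

**Lemma 5.1.** *Let $\beta=0$. Then either a general point of $\mathbb P(V)$ lies on exactly one secant line of $Y$, or $Y$ is secant defective and two general points of $Y$ lie on a conic contained in $Y$.*

*Proof.* By (5.1), a general secant line meets $Y$ in only two points. The same holds in $\mathbb P(V')$.

Suppose that the first alternative fails. Then a general sum $w=v_1+v_2$ equals $v_3+v_4$ for another general pair, spanning a different line. The $v_j$ span a three-dimensional space $\Pi$, and no three of them are dependent. By (5.1), the $v_j'$ also satisfy exactly one linear relation, with all coefficients nonzero.

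Let $Q_1,Q_2$ generate the ideal of the four points in $\mathbb P(\Pi)$. Write $\Psi|_\Pi=Q_1\Lambda_1+Q_2\Lambda_2$ with $\Lambda_1,\Lambda_2$ linear. Differentiating at $v_j$ shows that $\Lambda_1(v_j)$ and $\Lambda_2(v_j)$ are multiples of $v'_j$. By the uniqueness of the relation, $\Lambda_1$ and $\Lambda_2$ are proportional.

So $\Psi|_\Pi=Q\Lambda$, where $C=\{Q=0\}$ is a conic through the four points. At $[v_j]$ it is smooth and tangent to $B(\cdot,v_j)=0$. If $C\subset Y$, the second alternative holds.

Otherwise, let $C_0$ be a component of $C$ not contained in $Y$. The map $\Psi$ does not vanish on orbits in $U$ ending at level three or four. Hence the orbits over $C\setminus Y$ end at level two.

Take $NL$ very ample. By (2.2), its sections of degree $2N$ vanish on $C_0$ to order at least $N$ at each of the $2\deg C_0$ points $[v_j]\in C_0$. This accounts for all their zeros. So they are proportional on $C_0$, and they do not all vanish at any other point of $C_0$. These sections separate the fixed points of level two. Therefore all orbits over $C_0\setminus\{[v_j]\}$ end at one point $o$. If $C$ is reducible, its node is thus not in $Y$, and the other component leads to the same point $o$.

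The orbits ending at $o$ fill an affine space with all weights $-1$. On it, the degree one sections of $L$ are linear and those of degree three are zero. So the directions of those orbits that lie in $U$ are dense in a linear subspace of $V$ on which $\Psi$ vanishes. This subspace contains the cone over $C$, hence $\Pi$. But $\Psi(w)\neq0$, a contradiction. ∎

**Proposition 5.2.** *Either $h=k$, or $\beta=0$, $Y=\mathbb P^1\times\mathbb P^1$, $h=\mathcal O(1,2)$ and $k=\mathcal O(2,1)$. At most one variety $X$ is of the second kind.*

*Proof.* We may assume $\beta=0$. Smooth varieties with one apparent double point are rational [CMR]. So $Y$ is rationally connected in both cases of Lemma 5.1, and numerical and linear equivalence of divisors agree on it. This settles $p=1$.

Equation (3.3) reads
$$(h-k)\bigl((p+1)(h+k)+2K_Y\bigr)=0.$$
The classes $K_Y+(p+1)h$ and $K_Y+(p+1)k$ are ample, since neither polarized pair is $(\mathbb P^p,\mathcal O(1))$. For $p\ge3$, the hard Lefschetz theorem gives $h=k$.

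Let $p=2$. By theorems of Severi (see [Ru]), in each of its two embeddings $Y$ is a quartic scroll, a quintic del Pezzo surface or the Veronese surface. Only $\mathbb P^1\times\mathbb P^1$ has two such polarizations.

In that case $\widehat Y$ consists of the tensors $s\otimes w^2$, and $2h-k=\mathcal O(0,3)$. The hyperplane $B(\cdot,s\otimes w^2)=0$ depends only on $w$, so it is tangent to $Y$ along a whole ruling. Hence
$$B(s_1\otimes w_1^2,\ s\otimes w^2)=\det(w_1,w)^2\,\phi(s_1,w)$$
with $\phi$ bilinear. Since $B(\cdot,v)$ is never zero, $\phi$ is nondegenerate. All such forms are equivalent under $\mathrm{GL}_2$ acting on the first factor. Lemma 2.5 gives the uniqueness. ∎

Write $T_v$ for the tangent space of $\widehat Y$ at $v$.

**Proposition 5.3.** *Suppose $h=k$. Then $Y$ is $S(1^j,3)$ or $S(1^j,2,2)$ with $j\ge0$, or $\mathbb P^1\times\mathbb Q^{p-1}$, or one of $\mathrm C_3(3)$, $\mathrm A_5(3)$, $\mathrm D_6(6)$, $\mathrm E_7(7)$.*

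*Up to scalars, there is exactly one nonzero skew form $\omega$ on $V$ with $\omega(v,T_v)=0$ for all $v\in\widehat Y$. For a suitable choice of $z$, the bundle $\mathcal K$ is generated by*
$$dz+\omega(du,u)\quad(\beta=1),\qquad\qquad dq+\omega(du,u)\quad(\beta=0),$$
*where $q$ is a quadric vanishing on $Y$.*

*Proof.* We identify $V'$ with $V$, so that $v'=v$ and $B$ is bilinear. Put $q(u)=B(u,u)$ and $\omega(u_1,u_2)=B(u_1,u_2)-B(u_2,u_1)$. Since $B(T_v,v)=0$, the quadric $q$ vanishes on $Y$ and $\omega(v,T_v)=0$. This gives the stated generators.

If $\omega=0$, then $z$ or $q$ would have $\operatorname{ord}_{\mathcal K}\ge2$. By (2.2) it would be a nonconstant regular function on $X$. So $\omega\ne0$.

Set $\Xi(u)=q(u)u-2\Psi(u)$. By (5.1),
$$\Xi(v_1+v_2)=\omega(v_1,v_2)(v_1-v_2).\tag{5.2}$$
For a general pair, the secant line is therefore spanned by $w=v_1+v_2$ and $\Xi(w)$. So the sum map $\widehat Y\times\widehat Y\to V$ is generically finite, and $V=T_{v_1}\oplus T_{v_2}$.

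For $w\in V$ define the endomorphism $\Phi_w=d\Xi_w+\omega(\cdot,w)\,w$. We claim that $\Phi_w(v)\in T_v$ for all $v\in\widehat Y$.

It suffices to treat general $v$ and $w$. Then $w=\dot v+v_0$ with $\dot v\in T_v$ and $v_0\in\widehat Y$, because $\widehat Y\to V/T_v$ is dominant. Apply (5.2) to an arc $v_1=v+s\dot v+\cdots$ in $\widehat Y$ and to $v_2=sv_0$. Since $d\Xi_v(V)\subset\mathbb Cv$, the coefficients of $s^2$ give
$$d\Xi_w(v)\equiv-\omega(v,v_0)\,v_0\equiv-\omega(v,w)\,w\pmod{T_v}.$$
This proves the claim.

Now take a general pair with $\omega(v_1,v_2)=1$, and let $w=v_1+v_2$. Differentiating (5.2) gives
$$\Phi_w=\mathrm{id}+2\omega(\cdot,v_2)v_1\ \text{ on }T_{v_1},\qquad \Phi_w=-\mathrm{id}-2\omega(v_1,\cdot)v_2\ \text{ on }T_{v_2}.$$
So $\frac12(\Phi_w+3)$ is diagonalizable, with eigenvalues $(0,1^p,2^p,3)$. It generates an action of bandwidth three on $(Y,h)$, with isolated source $[v_2]$ and sink $[v_1]$. This action is equalized at these two points, hence everywhere by (2.1).

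For $p\ge3$, Theorem 2.1 gives the list. For $p=1$, $Y$ is a twisted cubic. For $p=2$, the localization formula shows that there are two inner fixed points, at levels one and two, and that $h^2=9-4-1=4$. So $Y$ is a quartic scroll.

Finally, by the eigenvalues above, exactly one hyperplane cuts $Y$ with multiplicity at least three at a general point $[v]$. Let $\tilde\omega$ be any skew form with $\tilde\omega(v,T_v)=0$. Along an arc in $\widehat Y$ we have $\tilde\omega(v,\dot v)=0$, hence $\tilde\omega(v,\ddot v)=0$. Thus $\tilde\omega(v,\cdot)=f(v)\,\omega(v,\cdot)$, and skew-symmetry makes $f$ constant. ∎

## 6. Models and the classification

In this section we embed the triple $(U,\widehat Y,\mathcal K)$ in the triple of a model $M$, and then identify $X$ with a linear section of $M$.

### 6.1. Hermitian symmetric models

Give each $M$ of Table 2 the action of the listed cocharacter. It has bandwidth four and isolated sink and source. Its level one component is the listed $Y$, and $\beta_M=h^0(\mathcal K^\vee)$. By (3.1) and Proposition 4.1, $\mathcal K_M\simeq\mathcal K$. By Lemma 2.6(2), the open cell is $U_M=V\oplus H^0(\mathcal K^\vee)$.

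We use the coordinates given by the abelian unipotent group acting on $U_M$. Then $\widehat Y\subset V$, and the constant vector fields are regular on $M$. By Lemma 2.6(3), $\mathcal K_M$ lies in the span of the $dz$. Its inclusion there is dual to the evaluation of sections of $\mathcal K^\vee$.

**Lemma 6.1.** *In cases (a)–(e), $U$ is the zero locus in $U_M$ of $\kappa=\beta_M-\beta$ degree two sections of $L$ with independent $dz$-parts. Moreover $\mathcal K_M$ restricts isomorphically to $\mathcal K$, and $\kappa$ is as in Table 1.*

*Proof.* Let $N$ be the normal bundle of $Y\subset\mathbb P(V)$, and let $I_2$ be the space of quadrics containing $Y$. Since $Y$ is projectively normal, we may choose the coordinates $z$ on $U$ to vanish on $\widehat Y$. Then $\mathcal N=N^\vee(2)\oplus (V_2^\vee\otimes\mathcal O)$.

In the five cases $N^\vee(2)$ is, respectively,
$$\Omega_{\mathbb P^{p-1}}(2),\qquad T_{\mathbb P^2}(-1),\qquad 0,\qquad \mathcal Q,\qquad \mathcal O,$$
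and its space of sections is $I_2$. By the Künneth formula and the Borel–Weil theorem, the map $H^0(\mathcal K^\vee)\otimes I_2\to H^0(\mathcal K^\vee\otimes N^\vee(2))$ is surjective.

So the component $\mathcal K\to N^\vee(2)$ equals $dq$, for a quadratic map $q:V\to H^0(\mathcal K^\vee)$ vanishing on $\widehat Y$. The required embedding is $(u,z)\mapsto(u,z+q(u))$. Its equations are sections of $L$ by Lemma 2.5.

The bundle $A$ has rank $\operatorname{rk}A_M-\kappa$, and $c(A)=c(A_M)=c(N^\vee(2))/c(\mathcal K)$. We tabulate this class, writing $f$ for the class of a point of $\mathbb P^1$, $\ell$ for the hyperplane class of $\mathbb P^2$ or $\mathbb P^3$, and $\mathcal U$ for the universal subbundle.

| case | $\operatorname{rk}A_M$ | $c(A_M)$ | top nonzero degree |
|---|---|---|---|
| (a) | $p+1$ | $(1+2f)\,c(\Omega_{\mathbb P^{p-1}}(2))$ | $p$ if $p$ is odd, $p-1$ if even |
| (b), (c) | 3 | $1+2\ell+2\ell^2$ | 2 |
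| (d) | 5 | $c(\mathcal Q)\,c(\mathcal U^\vee)$ | 4 |
| (e) | 5 | that of a spinor bundle | 3 |

The rank of $A$ is at least the number in the last column. This gives exactly the bounds of Table 1. ∎

In the five cases, the cells of $M$ of level at least two have codimension at least $4,3,3,5,5$, respectively, with one exception. In case (a), the cell of the level two component $\mathbb Q^2$ has codimension $p+1\ge\kappa+1$. A degree two section with nonzero $dz$-part does not vanish identically on $\mathbb Q^2$. In all cases, therefore:

$(\dagger)$ *The zero locus of the $\kappa$ sections meets the cells of level at least two in dimension at most $\dim M-\kappa-2$.*

### 6.2. Adjoint varieties and their extensions

Let $M$ be an adjoint variety of type other than $\mathrm A$ and $\mathrm C$, with the action of the coroot of a long root. We recall its description from [LM] and [ORSW2, Section 3].

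The bandwidth is four, the sink and source are isolated, and $U_M$ is a Heisenberg group. The level one component is:

- $S(3)$ for $\mathrm G_2$;
- $\mathbb P^1\times\mathbb Q^{p-1}$ for $\mathfrak{so}_{p+5}$;
- $\mathrm C_3(3)$, $\mathrm A_5(3)$, $\mathrm D_6(6)$, $\mathrm E_7(7)$ for $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_7$, $\mathrm E_8$.

The level two components have codimension at least six, and half of their normal weights are negative. So all cells of level at least two have codimension at least three.

To obtain the remaining scrolls, let $(G,W)$ be $(\mathrm G_2,\mathbb C^7)$ or $(\mathrm{Spin}_7,\mathbb C^8)$. The adjoint variety $M_0$ of $G$ is a family of isotropic planes $\Pi\subset W$. The group $G$ is transitive on nonzero isotropic vectors, and the planes of $M_0$ through such a vector fill a linear subspace. Define
$$M_j(G)=\{\Lambda\in\mathrm{Gr}(2,W\oplus\mathbb C^j)\ :\ \Lambda\subset\Pi\oplus\mathbb C^j\text{ for some }\Pi\in M_0\}.$$
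It is the birational image of a $\mathrm{Gr}(2,j+2)$-bundle over $M_0$. For $j=1$ we get two of Pasquier's horospherical varieties [Pa]. The coroot gives a grading $W=W_{-1}\oplus W_0\oplus W_1$ with $\dim W_{\pm1}=2$, and we let it act trivially on $\mathbb C^j$.

**Lemma 6.2.** *The variety $M_j(G)$ is normal and Cohen–Macaulay, with singular locus $\mathrm{Gr}(2,j)$. Its level one component is $S(1^j,3)$ or $S(1^j,2,2)$, with weights $(-1,0^p,1^{p+1},2)$. Its cells of level at least two have codimension at least three.*

*Proof.* The variety of bases of the planes $\Lambda$ is open in $\mathcal C\times\mathbb C^{2j}$, where $\mathcal C=G\cdot(\Pi\oplus\Pi)\subset W\oplus W$. This cone is the collapsing of a completely reducible homogeneous bundle, so it is normal and Cohen–Macaulay by [Ke]. Where one of the two vectors is nonzero, it is a vector bundle over the punctured isotropic cone. It is singular at the origin, because it is not a linear space.

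The fixed planes of level one are spanned by $s\in W_{-1}$ and $w_0+c\in W_0\oplus\mathbb C^j$, with $s$ and $w_0$ in a plane of $M_0$. This adds $j$ summands of degree one to the scroll $S(3)$ or $S(2,2)$ of $M_0$. The normal space $\operatorname{Hom}(\Lambda,\mathbb C^j)$ of $M_0$ contributes only weights $0$ and $1$.

A plane $\Lambda$ starts at level at least two if and only if it meets $W_1$ or lies in $W_0\oplus W_1\oplus\mathbb C^j$. In the Grassmann bundle, this condition has codimension at least four in the fibres over the open cell of $M_0$. It has codimension at least two in the fibres over the divisorial cell. The other cells of $M_0$ have codimension at least three. ∎

For every model of this subsection, $U_M$ is a unipotent group. Its Lie algebra is $V\oplus\mathbb C$, the sum of a Heisenberg algebra and the central subspace $\operatorname{Hom}(W_{-1},\mathbb C^j)$, which is absent in the adjoint case.

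In exponential coordinates, the fields $\partial_w+\frac12[w,u]\partial_z$, for $w\in V$, are regular on $M$. By Lemma 2.6(3), $\mathcal K_M$ is generated by $dz-\frac12[du,u]$. As in Section 5, it follows that $\widehat Y\subset V$ and $[v,T_v]=0$.

Now let $X$ be as in Proposition 5.3, and choose the model with the same $Y$. By the uniqueness of $\omega$, we may rescale $z$ so that $\mathcal K_M$ is generated by $dz+\omega(du,u)$. The triple of $X$ is then that of $M$ if $\beta=1$, and its restriction to $\{z=q(u)\}$ if $\beta=0$. So $U$ is cut out as in Lemma 6.1, with $\kappa=1-\beta$, and $(\dagger)$ holds.

### 6.3. The classification

**Theorem 6.3.** *Let $X$ be smooth and projective with $\rho_X=1$, and neither a projective space nor a quadric. Suppose that it has an action with isolated sink and source, of bandwidth $\delta\le4$ with respect to the ample generator. Then one of the following holds:*

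1. *$\delta=3$, and $X$ is $\mathrm C_3(3)$, $\mathrm A_5(3)$, $\mathrm D_6(6)$ or $\mathrm E_7(7)$;*
2. *$\delta=4$, and $X$ is $\mathrm C_4(4)$, $\mathrm A_7(4)$, $\mathrm D_8(8)$ or $N(3;2,3)$;*
3. *$\delta=4$, and $X$ is equivariantly isomorphic to a complete intersection of $\kappa$ degree two sections of $L$ in $M$, with $(M,\kappa)$ in Table 1.*

*Conversely, the varieties in (1) and (2) have such actions, and so does the general complete intersection in (3).*

*Proof.* Proposition 2.4 and Theorem 2.1 give (1). Let $\delta=4$. Apart from Proposition 2.7 and the exception in Proposition 5.2, Sections 6.1 and 6.2 provide a model $M$ and $\kappa$ sections cutting out $U$ in $U_M$. Let $\overline X\subset M$ be their zero scheme.

Their differentials span the kernel of $\mathcal N_M\to\mathcal N$, which meets $\mathcal K_M$ trivially in each fibre. So they are independent in $A_M$ at every point of $Y$, and the local equations of $\overline X$ can be taken among the coordinates $\zeta$. Thus $\overline X\cap M^\circ$ is smooth, and its triple is $(U,\widehat Y,\mathcal K)$.

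By $(\dagger)$, the rest of $\overline X$ has dimension at most $n-2$. Hence $\overline X$ is an irreducible complete intersection in a Cohen–Macaulay variety, and it is smooth in codimension one. It is therefore normal, and Lemma 2.5 gives $X\simeq\overline X$.

A complete intersection can be smooth only at smooth points of $M$. For $M_j(G)$, this forces $j\le1$ when $\kappa=0$, and $j\le2$ when $\kappa=1$.

Conversely, let $(M,\kappa)$ be in Table 1 and take $\kappa$ general sections of degree two. The singular locus of their zero scheme is closed and invariant, so it suffices to check transversality at fixed points.

- At $x$ and $y$ it holds because $\kappa\le\beta_M$.
- At level two these sections generate $L$. Bertini's theorem applies, and the singular point of $M_2(G)$ is avoided.
- Along $Y$ they generate $A_M$. The locus where $\kappa$ general sections are dependent is empty or represents the Chern class of degree $\operatorname{rk}A_M-\kappa+1$. This class vanishes by the table in Lemma 6.1, or because $\operatorname{rk}A_M=p+1$ in Section 6.2. The same applies along $Y'$.

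So the zero scheme is smooth. By $(\dagger)$, it is irreducible and so is the complement of its open cell. Hence its Picard group is generated by $L$.

The Hermitian symmetric spaces in (1) and (2) have the actions given by their short gradings. It remains to identify the exception in Proposition 5.2.

The space $N(3;2,3)$ parametrizes stable $2\times3$ matrices of linear forms in $x_0,x_1,x_2$, up to row and column operations. It is a Fano sixfold of Picard number one and index three, with $b_4=3$ (see [BF, Me]). Let $H$ scale $x_0$. The matrices
$$\begin{pmatrix}x_1&x_2&0\\0&x_1&x_2\end{pmatrix},\qquad \begin{pmatrix}x_1&x_0&0\\x_2&0&x_0\end{pmatrix}$$
have independent maximal minors, so they are stable, and they define fixed points. The tangent space is the space of matrices modulo $(\mathfrak{gl}_2\oplus\mathfrak{gl}_3)/\mathbb C$. Its characters at the two points are
$$6(2+t)-12=6t,\qquad 2(2+t)(1+2t^{-1})-(8+2t+2t^{-1})=6t^{-1}.$$
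So these points are the source and the sink, with $\beta=0$, and $\delta=4$ by (2.1).

The only other sixfolds with $\delta=4$ and $\beta=0$ found above are hyperplane sections of $\mathrm B_3(2)$ and $M_1(\mathrm G_2)$. By the Lefschetz theorem and the Białynicki-Birula decomposition, these have $b_4=b_2(Y)=2$. Hence $N(3;2,3)$ is the exception. ∎

The sections of Section 6.1 all have $\beta\ge2$. We obtain the following characterizations, the second of which assumes no contact structure.

**Corollary 6.4.** *In Theorem 6.3, let $\delta=4$.*

1. *If the action is equalized at the source, then $X$ is as in (2), or is a hyperplane section of a variety in the last three rows of Table 1.*
2. *If the weights at the source are $(1^{n-1},2)$, then $X$ is an adjoint variety, $M_1(\mathrm G_2)$ or $M_1(\mathrm{Spin}_7)$.*

## 7. Examples of larger bandwidth

Hyperplane sections of adjoint varieties belong to a larger series of examples.

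Let $G$ be a simple adjoint group, and let $\gamma$ be a long simple root with $-w_0\gamma=\gamma$. Let $\omega_\gamma$ and $\omega_\gamma^\vee$ be the corresponding fundamental weight and coweight, and let $\mathfrak g=\bigoplus\mathfrak g_d$ be the grading defined by $\omega_\gamma^\vee$. Let $P$ have Lie algebra $\mathfrak g_{\le0}$. For a regular element $s$ of the Cartan subalgebra, set
$$X_\gamma=\{gP\in G/P\ :\ \operatorname{Ad}(g^{-1})s\in\mathfrak g_{\le1}\}.$$

**Theorem 7.1.** *The variety $X_\gamma$ is a Fano manifold of Picard number one. The action of $\omega_\gamma^\vee$ on it has isolated sink and source, is equalized at both, and has bandwidth $2\langle\omega_\gamma,\omega_\gamma^\vee\rangle$ with respect to the ample generator. If $\mathfrak g_2\ne0$, then $X_\gamma$ is not homogeneous.*

*Proof.* The preimage of $X_\gamma$ in the complete flag variety is a regular semisimple Hessenberg variety. By [DPS], $X_\gamma$ is smooth and contains all the torus fixed points $wP$. Its tangent weights at $wP$ are $w(\Delta_1)$, where $\Delta_1$ is the set of roots of $\mathfrak g_1$.

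For a regular dominant cocharacter, the codimension of the cell of $wP$ is the number of roots in $\Delta_1$ that $w$ makes negative. This number is $0$ for $w=1$ and $1$ for $w=s_\gamma$.

Any other minimal coset representative has a reduced expression ending in $s_\theta s_\gamma$, with $\theta$ adjacent to $\gamma$. It makes both $\gamma$ and $s_\gamma\theta$ negative. Since $\gamma$ is long, $s_\gamma\theta=\theta+\gamma\in\Delta_1$.

So $X_\gamma$ is connected with $b_2=1$, and it is Fano because it is uniruled. It contains the line joining $P$ to $s_\gamma P$, so $\mathcal O(1)$ generates its Picard group.

The weights of $\omega_\gamma^\vee$ are all $1$ at $P$ and all $-1$ at $w_0P$. The bandwidth is $\langle\omega_\gamma-w_0\omega_\gamma,\omega_\gamma^\vee\rangle=2\langle\omega_\gamma,\omega_\gamma^\vee\rangle$.

Suppose $\mathfrak g_2=[\mathfrak g_1,\mathfrak g_1]\ne0$. As $\mathfrak g_1$ is an irreducible $\mathfrak g_0$-module, $\theta+\gamma$ is a root for some $\theta\in\Delta_1$. This gives the weight $2$ at $s_\gamma P$. By [ORSW1, Lemma 2.16], the tangent bundle has a summand $\mathcal O(-1)$ on the line above. So $X_\gamma$ is not homogeneous. ∎

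The $j$-th node of $\mathrm B_m$, for $2\le j<m$, gives bandwidth $2j$. This proves the second theorem of the Introduction. Some odd values occur as well: the nodes $2$ and $5$ of $\mathrm E_7$ give bandwidths $7$ and $15$.

## References

- [BF] P. Belmans, H. Franzen, *On Chow rings of quiver moduli*, arXiv:2307.01711.
- [BM] V. Benedetti, L. Manivel, *On the automorphisms of hyperplane sections of generalized Grassmannians*, arXiv:2110.00255.
- [BP] V. Benedetti, N. Perrin, *Cohomology of hyperplane sections of (co)adjoint varieties*, arXiv:2207.02089.
- [BS] M. C. Beltrametti, A. J. Sommese, *The adjunction theory of complex projective varieties*, de Gruyter, 1995.
- [BWW] J. Buczyński, J. A. Wiśniewski, A. Weber, *Algebraic torus actions on contact manifolds*, arXiv:1802.05002.
- [CMR] C. Ciliberto, M. Mella, F. Russo, *Varieties with one apparent double point*, J. Algebraic Geom. 13 (2004).
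- [CMS] K. Cho, Y. Miyaoka, N. I. Shepherd-Barron, *Characterizations of projective space and applications to complex symplectic manifolds*, Adv. Stud. Pure Math. 35 (2002).
- [DH] T. Dedieu, A. Höring, *Numerical characterisation of quadrics*, Algebr. Geom. 4 (2017).
- [DPS] F. De Mari, C. Procesi, M. A. Shayman, *Hessenberg varieties*, Trans. Amer. Math. Soc. 332 (1992).
- [FH] B. Fu, J.-M. Hwang, *Euler-symmetric projective varieties*, Algebr. Geom. 7 (2020).
- [Fu] T. Fujita, *Classification theories of polarized varieties*, Cambridge Univ. Press, 1990.
- [Ke] G. R. Kempf, *On the collapsing of homogeneous bundles*, Invent. Math. 37 (1976).
- [Li] Y. Liu, *A characterization of irreducible Hermitian symmetric spaces of tube type by $\mathbb C^*$-actions*, arXiv:2302.04472.
- [LM] J. M. Landsberg, L. Manivel, *The projective geometry of Freudenthal's magic square*, J. Algebra 239 (2001).
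- [Me] J. Meng, *Quantum cohomology of a Fano quiver moduli space*, arXiv:2412.15987.
- [MS] S. Mori, H. Sumihiro, *On Hartshorne's conjecture*, J. Math. Kyoto Univ. 18 (1978).
- [ORSW1] G. Occhetta, E. A. Romano, L. E. Solá Conde, J. A. Wiśniewski, *Small bandwidth $\mathbb C^*$-actions and birational geometry*, arXiv:1911.12129.
- [ORSW2] G. Occhetta, E. A. Romano, L. E. Solá Conde, J. A. Wiśniewski, *High rank torus actions on contact manifolds*, Selecta Math. 27 (2021).
- [Pa] B. Pasquier, *On some smooth projective two-orbit varieties with Picard number 1*, Math. Ann. 344 (2009).
- [Ru] F. Russo, *On a theorem of Severi*, Math. Ann. 316 (2000).
- [RW] E. A. Romano, J. A. Wiśniewski, *Adjunction for varieties with a $\mathbb C^*$ action*, arXiv:1904.01896.
- [Te] C. Teleman, *The quantization conjecture revisited*, Ann. of Math. 152 (2000).
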